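\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\Case}[1]{\smallskip\noindent{\it Case #1.}\ }

\title{Trivial knots in the hexatangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armas-Sanabria and Eudave-Mu\~noz found all the integral fillings of the
hexatangle that give the trivial knot, and with them all the integral surgeries
on small closed pure 3-braids that give $S^3$. Their proof depends on several
deep theorems about Dehn surgery and on the classification of closed 3-braids.
We give a short elementary proof. If a filling is trivial, the signature formula
determines its writhe, and its Kauffman bracket then gives an equality between
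two lists of at most fifteen integers. Comparing the lists reduces the problem
to one family of Montesinos links and one Diophantine equation.
\end{abstract}

\section{Introduction}

We consider the question of which integral surgeries on the closure of a braid
$\sigma_1^{2e_1}\sigma_2^{2f_1}(\sigma_2\sigma_1\sigma_2)^{2e}$ give the
3-sphere. L.~Armas-Sanabria and M.~Eudave-Mu\~noz \cite{AE} showed that the
surgered manifolds are the double branched covers of the links
$\HH=\HH(\alpha,\beta,\gamma,\delta,\epsilon,\eta)$ obtained by putting integral
tangles in the six boxes of the {\it hexatangle}, a marked version of Conway's
polyhedron $6^*$ \cite{Conway}. They answered the question by listing the
parameters for which $\HH$ is the trivial knot.

We describe these links by their Tait graphs. Draw the graph of a tetrahedron in
$S^2$, with vertices $0,1,2,3$, and give its edges the integral {\it weights}
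\[
w_{01}=\alpha,\quad w_{02}=\beta,\quad w_{03}=\gamma,\quad
w_{12}=\delta,\quad w_{23}=\epsilon,\quad w_{13}=\eta .
\]
Replace an edge of weight $w$ by $|w|$ parallel edges having the sign of $w$.
The result is the signed Tait graph of a diagram of $\HH$: its vertices are the
white regions and its edges are the crossings. Thus the boxes are the edges of
the tetrahedron. The pairs $(\alpha,\epsilon)$, $(\beta,\eta)$,
$(\gamma,\delta)$ are {\it opposite}, and all other pairs are {\it adjacent}. A
{\it symmetry} is a permutation of the four vertices, possibly followed by a
change of sign of all the weights. It preserves $\HH$ up to mirror image.

The hard part of \cite{AE} is to show that a trivial filling has a weight $0$ or
adjacent weights $1$ and $-1$. The proof there uses hyperbolization, theorems of
C.~Gordon and J.~Luecke on reducible and on non-integral toroidal surgeries
\cite{GLred,GLtor}, the cyclic surgery theorem \cite{CGLS}, and the
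classification of closed 3-braids \cite{BM}, together with a separate analysis
of five families of links. The related problem of finding the exceptional
surgeries on the minimally twisted 5- and 6-chain links was later solved with
computer assistance \cite{MPR,Martelli}, and the list of \cite{AE} has been
applied to Artin presentations \cite{ARJ}.

Here we replace all of these tools by the Kauffman bracket \cite{K1} and the
signature formula of Gordon and Litherland \cite{GLi}. The expression of the
bracket as a sum over colorings of a weighted graph is well known
\cite{K2,Traldi}, and formulas for whole families of twisted diagrams appear in
\cite{JZ,YZ}. Our observation is that, once the signature is taken into account,
the formula for the tetrahedron can be solved by hand.

The list can be stated briefly. Call a quadruple of integers $(x,y,a,b)$
{\it admissible} if, after possibly interchanging $x$ and $y$ and possibly
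changing all four signs, it is one of
\begin{equation}\label{quad}
(n,1-n,0,m),\qquad (2,3,1,0),\qquad (2,3,-1,-2),\qquad (1,r-1,p,q-1),
\end{equation}
where $(p,q,r)$, up to reversal and a change of all three signs, is one of
\begin{equation}\label{trip}
(0,n,1),\quad (n,0,1-n),\quad (1,1,n),\quad (1,2,2),\quad (1,3,1),\quad (2,1,3).
\end{equation}
Here $m$ and $n$ are arbitrary integers.

\begin{THM}[\cite{AE}]\label{main}
An integral filling of the hexatangle is the trivial knot if and only if, up to
symmetries, $(\alpha,\beta,\gamma,\delta,\epsilon,\eta)$ is
\[
{\rm (I)}\ \ (1,\,b-1,\,x,\,a-1,\,y,\,0)\qquad\text{or}\qquad
{\rm (II)}\ \ (a,\,x+1,\,y-1,\,-1,\,b,\,1)
\]
for some admissible quadruple $(x,y,a,b)$.
\end{THM}

As in \cite{AE}, we divide the theorem into three statements, which together
imply it.

\begin{THM}\label{zero}
A filling with a weight $0$ is the trivial knot if and only if, up to
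symmetries, it has the form {\rm (I)} with $(x,y,a,b)$ admissible.
\end{THM}

\begin{THM}\label{red}
If $\HH$ is the trivial knot and no weight is $0$, then two adjacent edges have
weights $1$ and $-1$.
\end{THM}

\begin{THM}\label{one}
A filling with $\delta=-1$ and $\eta=1$, written in the form {\rm (II)}, is the
trivial knot if and only if $(x,y,a,b)$ is admissible.
\end{THM}

Theorems \ref{zero} and \ref{one} are proved in Sections 2 and 3. The passage to
Montesinos links in these sections is that of \cite{AE}, but our parameters let
one calculation serve for both. Section 4 contains the new proof of Theorem
\ref{red}. In Section 5 we check that Theorem \ref{main} gives exactly Tables 1,
2 and 3 of \cite{AE}, apart from one misprinted entry, which we correct.

\section{When some weight is 0}

We first recall some classical facts; see \cite{Conway,GK,Montesinos} and
\cite[Chapter 12]{BZ}. Start with an edge of weight $w$ and add crossings one at
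a time, in series or in parallel. The result is a rational tangle, and its
fraction is computed like an electrical conductance: fractions add in parallel,
and their reciprocals add in series. A quarter turn of the tangle changes the
fraction $f$ to $-1/f$.

A triangle whose sides are rational tangles with reduced fractions $q_i/p_i$
represents, up to mirror image, the Montesinos link
$M(p_1/q_1,p_2/q_2,p_3/q_3)$. Its determinant is
$|p_1q_2q_3+q_1p_2q_3+q_1q_2p_3|$. If some $|q_i|=1$, it is a rational link, and
so it is the trivial knot exactly when the determinant is $1$. If all
$|q_i|\ge2$, it is not the trivial knot, for its double branched cover is Seifert
fibered over $S^2$ with three exceptional fibers, and the fundamental group of
this cover maps onto a nontrivial triangle group.

Let $K(x,y,a,b)$ be the link given by a triangle whose sides have fractions $x$,
$y$ and $b-1/a$. We allow $a=0$.

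\begin{LEM}\label{dio}
Up to reversal and sign, the integral solutions of $pqr-p-r=\pm1$ are the
triples \eqref{trip}.
\end{LEM}

\begin{proof}
The listed triples are solutions. The solutions with $pqr=0$ form the first two
families, so let $pqr\ne0$. If $p$ or $r$ is $\pm1$, we may take $p=1$. Then
$r(q-1)$ is $0$ or $2$, which gives $(1,1,n)$, $(1,2,2)$, $(1,3,1)$ and
$(1,-1,-1)$. The last is equivalent to $(1,1,-1)$. Otherwise $|p|$ and $|r|$ are
coprime and at least $2$, and $|pr|\le|pqr|\le|p+r|+1$. This forces
$\{p,r\}=\pm\{2,3\}$, and we get $(2,1,3)$.
\end{proof}

\begin{LEM}\label{mont}
$K(x,y,a,b)$ is the trivial knot if and only if $(x,y,a,b)$ is admissible.
\end{LEM}

\begin{proof}
The determinant is $1$ exactly when
\begin{equation}\label{det}
axy+(ab-1)(x+y)=\pm1 .
\end{equation}
If \eqref{det} holds and one of $x$, $y$, $ab-1$ is $0$, then the other two are
$\pm1$. So the link is the trivial knot if and only if \eqref{det} holds and one
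of $x$, $y$, $ab-1$ is $\pm1$. This condition is preserved by interchanging $x$
and $y$, and by changing all signs.

If $x$ or $y$ is $\pm1$, we may write $(x,y,a,b)=(1,r-1,p,q-1)$. Then \eqref{det}
becomes $pqr-p-r=\pm1$, and Lemma \ref{dio} applies. Otherwise $|x|,|y|\ge2$ and
$ab$ is $0$ or $2$. If $a=0$, then \eqref{det} says that $x+y=\pm1$. If $a\ne0$,
it says that $(x,a,y)$ (when $b=0$) or $(x,-a,y)$ (when $ab=2$) solves the
equation of Lemma \ref{dio}. This triple must be equivalent to $(2,1,3)$, and we
get $(2,3,1,0)$ and $(2,3,-1,-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $\HH$ be the trivial knot, with $\eta=0$. We claim that one of the adjacent
weights $\alpha,\gamma,\delta,\epsilon$ is $\pm1$. If one of them is $0$, say
$\delta$, then the $(2,\alpha)$ torus link is a connected summand of $\HH$, so
$\alpha=\pm1$. Suppose that all four have absolute value at least $2$. Then $\HH$
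is the union of the Montesinos tangles $T(1/\alpha,1/\delta)$ and
$T(1/\gamma,1/\epsilon)$, and the box $\beta$ only affects the gluing. Each of
these is double covered by a Seifert fibered space over the disk with two
exceptional fibers, which has incompressible boundary. So the double branched
cover of $\HH$ contains an incompressible torus and is not $S^3$. This proves
the claim.

By a symmetry we may now take $\eta=0$ and $\alpha=1$, which is the form (I). Any
such filling is a triangle with vertices $0,2,3$, whose sides have fractions
$\gamma=x$, $\epsilon=y$ and $\beta+\delta/(\delta+1)=b-1/a$. So it is
$K(x,y,a,b)$, and Lemma \ref{mont} gives both implications.
\end{proof}

\section{When two adjacent weights are $1$ and $-1$}

In this case one move takes us to the same family of links.

\begin{proof}[Proof of Theorem \ref{one}]
Draw the box $\alpha$ horizontally, with the white region $1$ above it and the
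white region $0$ below it. A single strand crosses the two upper arcs leaving the
box, at the crossings $\delta$ and $\eta$. These have opposite signs in the Tait
graph, so the strand passes over both arcs or under both. Slide it across the box
until it crosses the two lower arcs instead.

The region $1$ disappears. The two crossings keep their signs, and now join $0$
to $2$ and $0$ to $3$, respectively. The regions $2$ and $3$ now reach the two
ends of the box, which becomes a tangle of fraction $-1/\alpha$ in parallel with
$\epsilon$. We get a triangle with sides $\beta-1=x$, $\gamma+1=y$ and
$\epsilon-1/\alpha=b-1/a$. So the link is $K(x,y,a,b)$, and Lemma \ref{mont}
applies.
\end{proof}

\section{The reduction}

This section is devoted to the remaining statement.

\medskip\noindent{\bf Theorem \ref{red}.} {\it If $\HH$ is the trivial knot and
no weight is $0$, then two adjacent edges have weights $1$ and $-1$.}

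\subsection{Two lists of integers}

The two smoothings of a crossing delete and contract the corresponding edge of
the Tait graph. We let the $A$-smoothing of a positive edge be its deletion; the
other convention gives the mirror image. Let $W$ be the sum of the six weights.
When $\HH$ is a knot, orient it, and let $\mu$ be the sum of the signs of those
edges of the Tait graph whose oriented smoothing is deletion. A crossing
contributes $+1$ to the writhe exactly when its oriented smoothing is the
$A$-smoothing. So the writhe is $\mu-(W-\mu)=2\mu-W$.

The Goeritz form of the diagram is
\[
G(z)=\sum_{i<j}w_{ij}(z_i-z_j)^2,\qquad z\in\mathbb Z^4/\mathbb Z(1,1,1,1).
\]
By \cite{GLi}, the knot has determinant $|\det G|$ and signature
$\operatorname{sign}G-\mu$. Hence, if $\HH$ is trivial, then $\det G=\pm1$ and
$\mu=\operatorname{sign}G$. As $G$ has rank $3$, after passing to the mirror
image if necessary we have
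\[
\mu=1\qquad\text{or}\qquad\mu=3 .
\]

For the rest of this section, equalities between lists in braces count
multiplicity and ignore order, and $\sqcup$ joins lists. Put
\begin{align*}
S&=\{\alpha+\epsilon,\ \beta+\eta,\ \gamma+\delta,\ \alpha+\beta+\delta,\
\alpha+\gamma+\eta,\ \beta+\gamma+\epsilon,\ \delta+\epsilon+\eta\},\\
N&=\{\alpha\pm1,\ \beta\pm1,\ \gamma\pm1,\ \delta\pm1,\ \epsilon\pm1,\
\eta\pm1\},
\end{align*}
so that $N$ has twelve entries. We call the entries of $S$ the {\it sums}. There
is one for each partition of the vertices into two nonempty parts, namely the
total weight of the edges lying within a part.

\begin{LEM}\label{lists}
Let $\HH$ be the trivial knot. If $\mu=1$, then
\begin{equation}\label{L1}
S\sqcup\{-2,-1,0,0,1,2\}\sqcup\{W-2\}=N\sqcup\{W-1,\,W-1\}.
\end{equation}
If $\mu=3$, then
\begin{equation}\label{L3}
S\sqcup\{-2,-1,0,0,1,2\}\sqcup\{W-4,\,W-4\}=N\sqcup\{W-1,\,W-2,\,W-5\}.
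\end{equation}
\end{LEM}

\begin{proof}
Put $d=-A^2-A^{-2}$, $s=-A^{-4}$, $u=s+s^{-1}$ and $\lambda=d^2=2-u$. In the
bracket, write $1$ for a deleted box and $E$ for a contracted box, so that
$E^2=dE$. A box of weight $w$ equals
\[
(A+A^{-1}E)^w=A^w\Big(1+\frac{s^w-1}{d}\,E\Big).
\]
Contract a set $X$ of edges of the tetrahedron and delete the others. This leaves
$2k(X)+|X|-4$ circles, where $k(X)$ is the number of components of the spanning
subgraph with edge set $X$. Therefore
\[
Z:=d^3A^{-W}\langle\HH\rangle=\sum_X\lambda^{k(X)-1}\prod_{e\in X}(s^{w_e}-1).
\]
Regard $\lambda$ for a moment as a positive integer independent of $s$. Then
$\lambda$ times the right side is the sum, over all colorings of the four
vertices with $\lambda$ colors, of $s$ raised to the total weight of the edges
whose ends have equal colors. Grouping the colorings by the partition they induce
gives the following identity of polynomials in $\lambda$:
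\[
Z=s^W+(\lambda-1)\,g+(\lambda-1)(\lambda-2)\,f+(\lambda-1)(\lambda-2)(\lambda-3),
\]
where $g=\sum_{j\in S}s^j$ and $f=\sum_e s^{w_e}$. With $\lambda=2-u$ it reads
\[
s^W-Z=(u-1)\,(g+u^2+u-uf).
\]

A diagram of the trivial knot with writhe $2\mu-W$ has bracket $(-A^3)^{2\mu-W}$
\cite{K1}, so $Z=s^W(A^{2\mu}d)^3$. Now $A^2d=s^{-1}-1$ and $A^6d=s^{-1}-s^{-2}$.
Dividing by $u-1$, we get
\[
g+u^2+u-uf=
\begin{cases}
2s^{W-1}-s^{W-2}&\text{if }\mu=1,\\
s^{W-1}+s^{W-2}-2s^{W-4}+s^{W-5}&\text{if }\mu=3.
\end{cases}
\]
Since $u^2+u=s^{-2}+s^{-1}+2+s+s^2$ and $uf=\sum_{j\in N}s^j$, these are
\eqref{L1} and \eqref{L3}.
\end{proof}

From here to the end of the section, suppose that $\HH$ is a counterexample to
Theorem \ref{red}, with $\mu=1$ or $\mu=3$. Call a weight $\pm1$ a {\it unit},
and call the entries joined to $N$ in \eqref{L1} or \eqref{L3} the {\it extra}
entries. An entry $j$ on the left that is not matched by an extra entry requires
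an edge of weight $j\pm1$, and equal entries require different edges.

\begin{LEM}\label{obs}
\begin{enumerate}
\item[\rm(a)] The edges of odd weight form a star with three edges, a path with
three edges, or a triangle with one more edge. In particular, at most four
weights are odd and at most three are even.
\item[\rm(b)] An entry $1$ of $N$ comes from a weight $2$, and an entry $-1$ from
a weight $-2$.
\item[\rm(c)] If $0$ is not an extra entry, then there are at least two units,
and all units have the same value $\kappa$. An entry $-2\kappa$ of $N$ then comes
from a weight $-3\kappa$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) As $\det G$ is odd, the matrix-tree theorem shows that the odd edges contain
an odd number of spanning trees. The other connected spanning subgraphs of the
tetrahedron have $4$, $8$ or $16$ spanning trees.

(b) No weight is $0$.

(c) The two entries $0$ on the left require two units. If both $1$ and $-1$ are
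weights, their edges are opposite, so one of the sums is a third $0$. This
requires a third unit, whose edge is adjacent to both. Then there are adjacent
weights $1$ and $-1$, contrary to assumption. The last statement follows because
$-\kappa$ is not a weight.
\end{proof}

\subsection{The case $\mu=3$}

\begin{PROP}\label{mu3}
There is no counterexample with $\mu=3$.
\end{PROP}

\begin{proof}
Here $G$ is positive definite. Evaluating it on vectors with coordinates $0$ and
$1$ shows that every sum is at most $W-1$. The three sums involving an edge $e$
add up to $W+2w_e$. So $W+2w_e\le3W-3$, that is, $w_e\le W-2$. In other words,
\begin{equation}\label{five}
\text{any five of the weights have total at least }2.
\end{equation}
Some weight is positive, so $W\ge3$. We now apply Lemma \ref{obs} to \eqref{L3}.

\Case{A} $W=3$. The entry $-1$ occurs three times on the left, so three weights
are $-2$. Together with two units, they contradict \eqref{five}.

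\Case{B} $W=4$. The entry $0$ occurs four times, so the odd weights are four
equal units. The entry $-2$ shows that they are $-1$. The entry $1$ gives a
weight $2$, and these five weights contradict \eqref{five}.

\Case{C} $W=5$. The entries $1,1,1,-1$ require four even weights, which is too
many.

\Case{D} $W=6$. The entries $2,2,2$ require three weights equal to $1$ or $3$.
There is at most one other odd weight, so $\kappa=1$ and two of the three are
$1$. The entries $-2$ and $-1$ give weights $-3$ and $-2$. These five weights
have total at most $0$, contradicting \eqref{five}.

\Case{E} $W\ge7$. The extra entries are at least $2$, so four of the weights are
$2,-2,\kappa,\kappa$. By \eqref{five} there is no weight $-3\kappa$, so $-2\kappa$
is an extra entry. Hence $\kappa=-1$ and $W=7$. The other two weights add up to
$9$ and are at most $5$, so they are $4$ and $5$. The three sums involving the
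weight $5$ add up to $17$ and are at most $6$, so each is $5$ or $6$. Then the
opposite edge has weight $0$ or $1$, and there is no such edge.
\end{proof}

\subsection{The case $\mu=1$}

\begin{PROP}\label{mu1}
There is no counterexample with $\mu=1$.
\end{PROP}

\begin{proof}
Put $t=W-1$, so that \eqref{L1} becomes
\[
S\sqcup\{-2,-1,0,0,1,2,\ t-1\}=N\sqcup\{t,t\}.
\]
We go through the three patterns of Lemma \ref{obs}(a). In the first two, $t$ is
even. By Lemma \ref{obs}(b) the even weights are then $2$, $-2$ and some $n\ne0$,
and the odd entries give
\begin{equation}\label{odd}
\{\text{the odd sums}\}\sqcup\{t-1\}=\{3,\,-3,\,n-1,\,n+1\}.
\end{equation}

\Case{A} The odd weights are $\alpha,\beta,\gamma$ (a star).

The odd sums are those of the three opposite pairs. Adding the entries of
\eqref{odd} gives $t=n$. So these sums are $3,-3,n+1$, and
$\alpha+\beta+\gamma=W-n=1$. As $t\neq0$, Lemma \ref{obs}(c) gives
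$\{\alpha,\beta,\gamma\}=\{-1,-1,3\}$. The weight $2$ and its opposite thus have
sum $1$ or $5$, which must be $n+1$. So $n=4$, and $2$ is opposite to $3$. The
weight $4$ then lies in a triangle with $3$ and $-1$. This gives the sum $6$,
which exceeds every entry on the right.

\Case{B} The odd weights are $\gamma,\alpha,\delta$ (a path).

The odd sums are $\alpha+\epsilon$, $\beta+\gamma+\epsilon$ and
$\delta+\epsilon+\eta$. Adding the entries of \eqref{odd} gives
$t=n-\epsilon=\beta+\eta$. If $\{\beta,\eta\}=\{2,-2\}$, then $t=0$, and
\eqref{odd} forces $\epsilon=n=-2$. So in any event, after reversing the path if
necessary, we have $\epsilon=\pm2$, $\beta=-\epsilon$ and $\eta=n$. Now
\eqref{odd} reads
\[
\{\alpha+\epsilon,\ \gamma,\ \delta+\epsilon+n,\ n-\epsilon-1\}
=\{3,\,-3,\,n-1,\,n+1\}.
\]

\Case{B.1} $\epsilon=2$. The entry $n-3$ must be $3$. So $t=4$ and
$\{\alpha+2,\gamma,\delta+8\}=\{-3,5,7\}$. Neither $\alpha$ nor $\gamma$ is a
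unit, contrary to Lemma \ref{obs}(c).

\Case{B.2} $\epsilon=-2$. Here $\{\alpha-2,\gamma,\delta+n-2\}=\{3,-3,n-1\}$, so
$\alpha\ne1$ and $\alpha+\gamma+\delta=3$. Since $t=n+2\ne2$, the entry $2$
requires a weight $1$ or $3$. If $t\ne0$, Lemma \ref{obs}(c) makes the odd
weights $1,1,1$ or $-1,-1,5$, and both have just been excluded. So $t=0$, $n=-2$,
and $(\alpha,\gamma,\delta)$ is $(-1,-3,7)$, $(-1,3,1)$ or $(5,-3,1)$. The first
has no weight $1$ or $3$. The second has adjacent weights $-1$ and $1$. In the
third, the sum $\alpha+\beta+\delta=8$ exceeds every entry on the right.

\Case{C} The odd weights are $\alpha,\beta,\gamma,\epsilon$ (a triangle and one
more edge).

Now $t$ is odd, and the odd entries give
\begin{equation}\label{oddC}
\{\beta+\gamma+\epsilon,\ \delta+\epsilon+\eta,\ \beta+\eta,\ \gamma+\delta,\
-1,\ 1\}=\{\delta\pm1,\ \eta\pm1,\ t,\ t\}.
\end{equation}
Adding them gives $\beta+\gamma+\epsilon=t$, and hence $\alpha+\delta+\eta=1$. By
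Lemma \ref{obs}(c), three of the odd weights are $\kappa,\kappa,-3\kappa$. We are
free to interchange $(\beta,\delta)$ with $(\gamma,\eta)$.

\Case{C.1} $t=1$. The entry $t-1$ is a third $0$, so the odd weights are
$\kappa,\kappa,\kappa,-3\kappa$. Their total $\alpha+t$ is $0$, so
$\alpha=-1=\kappa$. By the entry $-1$ we may take $\delta=-2$. Then the sum
$\alpha+\beta+\delta=\beta-3$ is either $-4$ or a fourth $0$, and neither is
available on the right.

\Case{C.2} $t=-1$. By the entry $1$ we may take $\delta=2$, so
$\alpha=-1-\eta\ne-1$. If $\kappa=-1$, then two of $\beta,\gamma,\epsilon$ are
$-1$ and the third is $1$, which is impossible. So $\kappa=1$. The entry $t-1$ is
a second $-2$, so the odd weights are $1,1,-3,-3$, and $\alpha=-4-t=-3$. Then the
sum $\alpha+\epsilon$ is either $-6$ or a third $-2$, and neither is available on
the right.

\Case{C.3} $|t|\ge3$. By the entries $\pm1$ we may take $\delta=2$ and $\eta=-2$.
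Then $\alpha=1=\kappa$, and \eqref{oddC} becomes
$\{\epsilon,\beta-2,\gamma+2\}=\{3,-3,t\}$. Neither $\epsilon$ nor $\beta$ can be
$1$, so $\gamma=1$. As $\beta\ne-1$, we get $\epsilon=-3$. The sum
$\alpha+\epsilon$ is now a second $-2$, which forces $\beta=-3$. Then $t-1=-6$ is
smaller than every entry on the right.
\end{proof}

Propositions \ref{mu3} and \ref{mu1} prove Theorem \ref{red}. Any ordered pair of
adjacent edges can be moved to $(\delta,\eta)$ by a symmetry, so the proof of
Theorem \ref{main} is also complete.

\section{The tables of trivial fillings}

Finally we match Theorem \ref{main} with Tables 1, 2 and 3 of \cite{AE}, using
the line numbers of the arXiv version. This is only a matter of substitution. The
last quadruple in \eqref{quad} gives three kinds of fillings:
\[
\begin{array}{lll}
{\rm (I)},\ y=1: &
(\alpha,\beta,\gamma,\delta,\epsilon,\eta)=(1,\ q-2,\ r-1,\ p-1,\ 1,\ 0),\\[2pt]
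{\rm (I)},\ y=-1: &
(\alpha,\beta,\gamma,\delta,\epsilon,\eta)=(1,\ -q,\ 1-r,\ -1-p,\ -1,\ 0),\\[2pt]
{\rm (II)},\ x=1: &
(\alpha,\beta,\gamma,\delta,\epsilon,\eta)=(p,\ 2,\ r-2,\ -1,\ q-1,\ 1).
\end{array}
\]
Each cell below lists the lines obtained from $(p,q,r)$, $(r,q,p)$, $-(p,q,r)$
and $-(r,q,p)$, in this order. A dash means that a weight other than $\eta$ is
$0$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(p,q,r)$ & (I), $y=1$: Table 2 & (I), $y=-1$: Table 2 & (II), $x=1$: Table 3\\
\hline
$(0,n,1)$   & --, --, 24, 23 & --, 32, 37, -- & --, 29, --, 21\\
$(n,0,1-n)$ & 26, 26, 21, 21 & --, --, --, -- & 30, 30, 38, 38\\
$(1,1,n)$   & --, --, 22, 25 & 33, --, --, 38 & --, --, 37, 36\\
$(1,2,2)$   & --, --, 30, 29 & 40, --, --, 35 & --, 40, 35, 31\\
$(1,3,1)$   & --, --, 31, 31 & --, --, --, -- & 39, 39, 34, 34\\
$(2,1,3)$   & 20, 19, 28, 27 & 41, 39, 36, 34 & --, --, 32, 33\\
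\hline
\end{tabular}
\end{center}

\Case{A} No weight is $0$ (Table 3).

The filling has the form (II), with $ab\ne0$, $x\ne-1$ and $y\ne1$. The third
quadruple in \eqref{quad} gives lines 2, 4, 6 and 8. The fillings with $x=1$ are
in the last column above. Those with $y=-1$ are their images under the symmetry
that interchanges the vertices $2,3$ and changes all signs. Every other line of
Table 3 is contained in a line of the last column or in its image.

Line 36 is printed with $\beta=1$ and should have $\beta=2$. As printed, it has
determinant $|4\alpha+2|$, so it is not a knot. The corrected line is symmetric to
line 23, so no filling is missing from \cite{AE}.

\Case{B} Exactly one weight is $0$ (Table 2).

The filling has the form (I). The first three quadruples in \eqref{quad} give
line 12, lines 2--3 and lines 15--16. The last gives lines 19--41, as shown above,
and lines 42--64 on interchanging $x$ and $y$. The remaining lines 1, 4--11, 13,
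14, 17, 18 are contained in lines 12, 64, 41, 39, 33, 56, 43, 20, 19, 45, 22, 26,
49, respectively.

\Case{C} At least two weights are $0$ (Table 1).

If two of them are adjacent, take $\delta=\eta=0$. Then $\alpha=\pm1$, and the
knot is given by the triangle with sides $\beta,\gamma,\epsilon$. By the criterion
in the proof of Lemma \ref{mont}, it is trivial exactly when, up to order and
sign, these sides are $1,x,y$ with $(x+1)(y+1)$ equal to $0$ or $2$. So they are
$1,-1,n$, or $1,1,0$, or $1,-2,-3$. These give lines 1--10.

Otherwise there are just two weights $0$, and the filling has the form (I) with
$\beta=0$. It comes from the first quadruple in \eqref{quad} or, up to
interchanging $x$ and $y$, from $y=1$, $q=2$ or from $y=-1$, $q=0$. In each case
the four nonzero weights are $1,-1,n,\pm1-n$ in some order. Up to symmetries
there are two arrangements, according as $1$ and $-1$ are adjacent or opposite.
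Both occur, as lines 13 and 19, and all of lines 11--28 are of this kind.

\end{document}
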